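\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\sf E}}
\newcommand{\PP}{{\sf P}}

\begin{document}

\begin{center}
\large{\bf FLUCTUATIONS OF MAXIMAL DEGREE\\
IN PREFERENTIAL ATTACHMENT GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm

\begin{abstract}
We study growing graphs in which each new vertex sends $m\geq1$ edges to older vertices, chosen with probabilities proportional to a function $f$ of their degree and of a random fitness. For sublinear $f$ with $\sum_k f(k)^{-2}=\infty$ the vertex of maximal degree keeps changing. In this regime Banerjee and Bhamidi (2021) found two terms of the growth of the maximal degree in trees, and its limit law remained unknown. We solve this problem for every $m$. In the Malthusian phase we give a necessary and sufficient condition for the degree records to be set by ever later vertices. Under this condition the largest degrees are asymptotically distributed as the largest terms of an independent sample from the limiting degree law. For $f(k)=(k+m)^{\alpha}$, $0<\alpha\leq1/2$, the maximal degree has Gumbel fluctuations, evolves as the Brown--Resnick process and has explicit almost sure envelopes. For models with fitness no regularity of the fitness distribution is needed.

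\vskip0.5cm 2020 {\it AMS classification}: 05C80, 60J80, 60G70, 60F05.
\end{abstract}

\section{Introduction}\label{s:intro}

Graphs with preferential attachment have been studied for more than 25 years, starting with \cite{BA} and, for non-linear attachment, \cite{KRL}. The behavior of their largest degree depends on the growth of the attachment function $f$, on the presence of random fitnesses and on the number $m$ of edges brought by a new vertex. For linear $f$ the rescaled maximal degree converges almost surely \cite{Mori}. For $f(k)=k^{\alpha}$, $\alpha>1$, one vertex receives almost all edges \cite{OS}. For sublinear $f$ the limiting degree distribution is known \cite{RTV}, but the maximal degree is less well understood.

Our subject is the situation in which no old vertex stays ahead. Dereich and M\"orters \cite{DM} discovered, in a model with independently evolving degrees, that this happens exactly when $\sum_kf(k)^{-2}=\infty$. For the classical model the threshold was established under additional assumptions by Banerjee and Bhamidi \cite{BB}, see also \cite{Iyer}. The paper \cite{BB} contains the sharpest description of this regime known to us. For trees ($m=1$) and regular $f$ tending to infinity, it gives two terms for the maximal degree and one term for the logarithm of the label of the \emph{hub}, the vertex having this degree. In the notation of Section~\ref{s:results}, it determines $h_n$ up to an error $o(V_{d_n})$ in probability, where $V_{d_n}\to\infty$. To our knowledge the fluctuations have not been identified, even for trees.

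Limit laws are available in several other models. For uniform recursive trees see \cite{GS} and \cite{AE}. Weighted recursive trees and graphs are treated in \cite{LO2}, \cite{ELO} and \cite{Lod}; the last paper also proves log-normality of the labels of high-degree vertices. Additive fitness is studied in \cite{LO1}. For the Bianconi--Barab\'asi tree \cite{BiBa} a Fr\'echet law is obtained in \cite{DMM} and \cite{MMS}. The limit laws in these models with fitness are proved for particular classes of tails of the fitness distribution.

We prove one theorem that covers sublinear attachment and all these models in their Malthusian phase, for every $m$ and without assumptions on the shape of the tails. It states that the largest degrees behave as the extremes of an independent sample, unless the oldest vertices keep a chance to set the records. For sublinear attachment we then find the joint law of the degree and the label of the hub, the evolution of the maximal degree, and its almost sure oscillations.

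The problem has an analogue in the work of Bulinskaya \cite{Bul} on the front of a catalytic branching random walk. There the tail of the maximum solves a non-linear renewal equation at the catalyst. Its linear part, driven by a large deviation of a single walk, gives the mean number of remote particles. The non-linear part is controlled by an $x\log x$ condition. The distribution function of the maximum turns out to be the Laplace transform of the normalized limit of the population size, evaluated at a multiple of that mean. Here the arrival of vertices plays the role of the catalyst and the degree plays the role of the coordinate. The arguments differ. For $m\geq2$ there is no branching property, and we write a renewal equation for the sample path of the number of vertices rather than for a probability. Also, we do not average over the limit of the population size, because it cancels when time is measured by the number of vertices.

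Several tools are borrowed. The embedding in continuous time goes back to \cite{AK} and was used with several edges per vertex in \cite{AGS} and \cite{BB}. For $m=1$, Lemmas~\ref{L:renewal} and \ref{L:positive} follow from the theory of Nerman \cite{Nerman}, and the sequence $\Psi_n$ below is an adaptation of his martingale. Passing from the asymptotics of birth times to a Poisson limit is also the scheme of \cite{MMS}, where those asymptotics are a hypothesis of the general theorem.

Section~\ref{s:results} defines the model and states the results. They are proved in Section~\ref{s:proofs}, first for the general model and then in more detail for attachment without fitness.

\section{Description of the model and main results}\label{s:results}

Fix $m\in\mathbb{N}$. Let $F,F_1,F_2,\ldots$ be i.i.d.\ random elements, called fitnesses, and let $f(k,F)$, $k\geq0$, be a positive finite measurable function. The graph $G_1$ consists of the vertex $1$. To obtain $G_{n+1}$ from $G_n$, the vertex $n+1$ sends $m$ edges, one after another. Each edge goes to a vertex $i\leq n$ with probability proportional to $f(k,F_i)$, where $k$ is the current in-degree of $i$.

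``Degree'' always means in-degree. The degree of $i$ in $G_n$ is $\deg_n(i)$, and $\deg_n(i):=0$ for $i>n$. Let $D_n=D_n^{(1)}\geq D_n^{(2)}\geq\ldots$ be the ordered degrees of $G_n$. Let $J_k$ be the first vertex that reaches degree $k$.

Take standard exponential variables $\xi_0,\xi_1,\ldots$, independent of each other and of $F$, and put
$$
S_k:=\sum_{j<k}\frac{\xi_j}{f(j,F)},\qquad Z(\theta):=\sum_{k\geq1}e^{-\theta S_k}.
$$
We assume that a Malthusian parameter exists and that an $x\log x$ condition holds:
\begin{eqnarray}
\E Z(\lambda)=m&&\mbox{for some }\lambda>0,\label{cond1}\\
\E Z(\theta)\log^+Z(\theta)<\infty&&\mbox{for some }\theta\in(0,\lambda).\label{cond2}
\end{eqnarray}
Define
$$
q_k(F):=\prod_{j<k}\frac{f(j,F)}{f(j,F)+\lambda},\qquad q_k:=\E q_k(F)=\E e^{-\lambda S_k},\qquad d_n:=\min\{k:nq_k\leq1\}.
$$
The number $q_k$ is the limiting proportion of vertices of degree at least $k$, see the remark after (\ref{key}). Let $\widetilde D_n^{(1)}\geq\widetilde D_n^{(2)}\geq\ldots$ be the order statistics of $n$ independent integer variables, each of which is at least $k$ with probability $q_k$.

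\begin{theorem}\label{T:main}
Under conditions \emph{(\ref{cond1})} and \emph{(\ref{cond2})}, $J_k\to\infty$ in probability if and only if
\begin{equation}\label{criterion}
\frac{q_k(F)}{q_k}\,{\bf 1}\Big\{\sum_{j}f(j,F)^{-2}<\infty\Big\}\to0\quad\mbox{in probability},\quad k\to\infty.
\end{equation}
If \emph{(\ref{criterion})} holds, then for each $r\in\mathbb{N}$, as $n\to\infty$,
\begin{equation}\label{iid}
\sup_{k_1,\ldots,k_r}\Big|\PP\big(D_n^{(a)}<k_a,\ 1\leq a\leq r\big)-\PP\big(\widetilde D_n^{(a)}<k_a,\ 1\leq a\leq r\big)\Big|\to0.
\end{equation}
In particular, $\sup_k|\PP(D_n<k)-e^{-nq_k}|\to0$.
\end{theorem}

\begin{corollary}\label{C:models}
Conditions \emph{(\ref{cond1})} and \emph{(\ref{cond2})} hold in each of the following cases.

\emph{(i)} $f(k,F)=f(k)=o(k)$. Here \emph{(\ref{criterion})} is equivalent to $\sum_kf(k)^{-2}=\infty$.

\emph{(ii)} $f(k,F)=F>0$ and $\E F\log^+F<\infty$. Here $\lambda=\E F/m$, and \emph{(\ref{criterion})} always holds.

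\emph{(iii)} $f(k,F)=k+F$, $F>0$ and $\E F\log^+F<\infty$. Here $\lambda=1+\E F/m$, and \emph{(\ref{criterion})} is equivalent to $\E F^{\lambda}=\infty$.

\emph{(iv)} $f(k,F)=F(k+m)$, where $0<F<1$, $\mathop{\rm ess\,sup}F=1$ and $\E\frac{F}{1-F}>1$. Here $\lambda>1$ solves $\E\frac{F}{\lambda-F}=1$, condition \emph{(\ref{criterion})} always holds, and $\PP(D_n\leq xd_n)\to\exp(-x^{-\lambda})$ for $x>0$.
\end{corollary}

Conditions (\ref{cond1}) and (\ref{cond2}) exclude the condensation phase and its boundary, about which we claim nothing. The equivalence in Theorem~\ref{T:main} concerns $J_k$: we do not prove that (\ref{iid}) alone implies (\ref{criterion}).

The remaining results deal with sublinear attachment without fitness. Assume that
\begin{equation}\label{cond3}
f(k,F)=f(k),\qquad f(k)\to\infty,\qquad f(k)=o(k),\qquad\sum_kf(k)^{-2}=\infty.
\end{equation}
Neither monotonicity nor regular variation is required. Put $z_j:=\lambda/(f(j)+\lambda)$ and
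$$
V_k:=\sum_{j<k}z_j^2,\qquad A_k:=\sum_{j<k}\big(-\log(1-z_j)-z_j\big),\qquad h_n:=-\log(nq_{D_n}).
$$
Thus $V_k\to\infty$, and $h_n$ is the maximal degree on its natural scale.

\begin{theorem}\label{T:gumbel}
Let \emph{(\ref{cond3})} hold. The point process formed by the pairs
$$
\Big(nq_{\deg_n(i)},\ \frac{\log i-A_{d_n}}{\sqrt{V_{d_n}}}\Big),\qquad i\leq n,
$$
converges in distribution on $[0,\infty)\times[-\infty,\infty]$ to a Poisson process whose intensity is the product of Lebesgue measure and the standard normal law. In particular, with probability tending to $1$ there is a single hub $I_n$. The variables $h_n$ and $(\log I_n-A_{d_n})/\sqrt{V_{d_n}}$ converge jointly to independent standard Gumbel and normal variables.
\end{theorem}

To describe the evolution, we use $V$ as a clock. Set $\kappa(v):=\max\{k:V_k\leq v\}$ and $n(v):=\lceil1/q_{\kappa(v)}\rceil$. Let $(y_a)$ be a Poisson process with intensity $e^{-y}dy$, and let $B,B',B_1,B_2,\ldots$ be independent standard Brownian motions, independent of $(y_a)$. The Brown--Resnick process \cite{BR} is
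$$
\beta(s):=\max_a\big(y_a+B_a(s)-s/2\big),\qquad s\geq0.
$$

\begin{theorem}\label{T:BR}
Let \emph{(\ref{cond3})} hold. As $v\to\infty$, the process $(h_{n(v+s)})_{s\geq0}$ converges in distribution to $\beta$ in the Skorokhod space. For each $s>0$,
\begin{equation}\label{concurrence}
\PP\big(I_{n(v)}=I_{n(v+s)}\big)\to\E\Big[1\Big/\E\big(\max\{1,e^{B'(s)-B(s)}\}\,\big|\,B\big)\Big].
\end{equation}
\end{theorem}

The limit in (\ref{concurrence}) is the concurrence probability of $\beta$ in the sense of \cite{DRS}. It tends to $1$ as $s\to0$ and to $0$ as $s\to\infty$. So a hub keeps its place for a period of order one on the clock $V$.

\begin{theorem}\label{T:as}
Let \emph{(\ref{cond3})} hold. Then almost surely
$$
\limsup_{n\to\infty}\frac{h_n}{\log V_{d_n}}=1,\qquad\liminf_{n\to\infty}\frac{h_n}{\log\log V_{d_n}}=-1.
$$
\end{theorem}

\begin{corollary}\label{C:power}
Let $f(k)=(k+m)^{\alpha}$, $0<\alpha\leq1/2$. Then $d_n\sim\big((1-\alpha)\lambda^{-1}\log n\big)^{1/(1-\alpha)}$ and
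$$
\PP\big(D_n\leq d_n+y\,d_n^{\alpha}/\lambda\big)\to\exp(-e^{-y}),\qquad y\in\mathbb{R}.
$$
Theorems~\emph{\ref{T:gumbel}--\ref{T:as}} remain true with $\lambda d_n^{-\alpha}(D_n-d_n)$ in place of $h_n$.
\end{corollary}

\section{Proof of the main results}\label{s:proofs}

Give each vertex $i$ an independent copy $(F_i,\xi_{i,0},\xi_{i,1},\ldots)$ of $(F,\xi_0,\xi_1,\ldots)$, with the corresponding $S_{i,k}$ and $Z_i(\cdot)$. Let $\mathcal{F}_n$ be generated by the first $n$ copies. Set
$$
X_i(t):=\#\{k\geq1:S_{i,k}\leq t\},\qquad L_{i,k}:=e^{-\lambda S_{i,k}}/q_k,
$$
so that $\E L_{i,k}=1$. We omit the index $i$ for a generic copy. Increasing $\theta$ if necessary, we assume that $\lambda/2<\theta<\lambda$ in (\ref{cond2}). Note that $X_i(t)\leq Z_i(\theta)e^{\theta t}$. The letters $C,c$ denote positive constants whose values may change.

Put $\tau_1:=0$. Let $\tau_{n+1}$ be the $(mn)$-th smallest of the \emph{ring times} $\tau_i+S_{i,k}$, $i\leq n$, $k\geq1$. A vertex receives an edge at each of its ring times, and the $m$ edges received during $(\tau_n,\tau_{n+1}]$ are those sent by the vertex $n+1$. The ring times are a.s.\ distinct. By the lack of memory of the exponential law, this construction produces $(G_n)$, with $\deg_n(i)=X_i(\tau_n-\tau_i)$. We shall use repeatedly that $\tau_{n+1}$ is $\mathcal{F}_n$-measurable. Write $w_n:=e^{-\lambda\tau_n}$ and $M(t):=\#\{i:\tau_i\leq t\}$.

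\begin{lemm}\label{L:renewal}
Under \emph{(\ref{cond1})} and \emph{(\ref{cond2})}, almost surely $\tau_n\to\infty$, and both $e^{-\lambda t}M(t)$ and $nw_n$ converge to a finite limit $W$.
\end{lemm}

{\sc Proof.} For $i\geq2$ the interval $(\tau_{i-1},\tau_i]$ contains $m$ ring times of earlier vertices. Hence
$$
m\sum_{i=2}^ne^{-2\theta\tau_i}\leq\sum_{i<n}e^{-2\theta\tau_i}Z_i(2\theta).
$$
Since $2\theta>\lambda$, we have $\E Z(2\theta)<m$, and taking expectations gives
\begin{equation}\label{nonexplosion}
\E\sum_ie^{-2\theta\tau_i}<\infty.
\end{equation}
Thus $\tau_n\to\infty$, and $\E M(t)$ is locally bounded.

By construction $M(t)=1+\lfloor m^{-1}\sum_iX_i(t-\tau_i)\rfloor$. With $\nu(t):=\E X(t)/m$, this is the renewal equation
\begin{equation}\label{renewal}
M(t)=\int_0^tM(t-s)\,d\nu(s)+\vartheta(t)+R(t),\qquad R(t):=\sum_i\Big(\frac{X_i(t-\tau_i)}{m}-\nu(t-\tau_i)\Big),
\end{equation}
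where $0\leq\vartheta(t)\leq1$. The terms of $R(t)$ are martingale differences with respect to $(\mathcal{F}_i)$. By (\ref{cond1}) and (\ref{cond2}), $e^{-\lambda s}d\nu(s)$ is an absolutely continuous probability law with finite mean $\mu$. Let $U$ be its renewal measure. For $\ell>0$ the function $x\mapsto U([x,x+\ell])$ is bounded, and by Blackwell's theorem it tends to $\ell/\mu$ as $x\to\infty$. Iteration of (\ref{renewal}) gives
\begin{equation}\label{solution}
e^{-\lambda t}M(t)=\int_{[0,t]}g(t-s)\,U(ds),\qquad g(t):=e^{-\lambda t}\big(\vartheta(t)+R(t)\big).
\end{equation}
As $\E R(t)=0$, it follows that $\E M(t)\leq Ce^{\lambda t}$.

Next we show that $g$ is a.s.\ integrable. Put $\delta:=\lambda-\theta$. Split each $X_i$ according to whether $Z_i(\theta)\leq e^{\delta t}$ or not, and center both parts conditionally on $\mathcal{F}_{i-1}$. This gives $R(t)=R_1(t)+R_2(t)$. By orthogonality and (\ref{nonexplosion}),
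$$
\E R_1(t)^2\leq e^{\delta t}\,\E Z(\theta)\;\E\sum_ie^{2\theta(t-\tau_i)}\leq Ce^{(2\lambda-\delta)t}.
$$
The bound on $\E M$ and integration by parts give $\E\sum_{\tau_i\leq t}e^{\theta(t-\tau_i)}\leq Ce^{\lambda t}$. Therefore
$$
\E|R_2(t)|\leq Ce^{\lambda t}\,\E\big[Z(\theta);\,Z(\theta)>e^{\delta t}\big].
$$
The last expectation is integrable in $t$ by (\ref{cond2}). Hence $\E\int_0^\infty|g(t)|\,dt<\infty$.

By (\ref{solution}) and dominated convergence, almost surely, for every $\ell>0$,
$$
\int_t^{t+\ell}e^{-\lambda s}M(s)\,ds=\int_0^\infty g(u)\,U([t-u,t-u+\ell])\,du\to\ell W,\qquad W:=\frac1\mu\int_0^\infty g(u)\,du.
$$
Since $M$ is non-decreasing and $\ell$ is arbitrarily small, $e^{-\lambda t}M(t)\to W$. Finally, $M(\tau_n)=n$. $\square$

For $m\geq2$ the positivity of $W$ cannot be deduced from a branching property, and we prove it directly.

\begin{lemm}\label{L:positive}
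Under \emph{(\ref{cond1})} and \emph{(\ref{cond2})}, $W>0$ almost surely.
\end{lemm}

{\sc Proof.} Let $\Psi_n$ be the sum of $e^{-\lambda u}$ over all ring times $u>\tau_n$ of the vertices $1,\ldots,n$. It is positive, finite and $\mathcal{F}_n$-measurable. Passing from $n$ to $n+1$ removes the $m$ ring times in $(\tau_n,\tau_{n+1}]$ and adds those of the vertex $n+1$. Thus
\begin{equation}\label{Psi}
\Psi_{n+1}=\Psi_n+w_{n+1}\zeta_n-\rho_n,\qquad\zeta_n:=Z_{n+1}(\lambda)-m,\qquad0\leq\rho_n\leq m\lambda w_n(\tau_{n+1}-\tau_n).
\end{equation}

Choose $t_0$ with $\E X(t_0)>2m$. By the strong law of large numbers, $\sum_{i\leq n}X_i(t_0)\geq2mn$ for large $n$, and then
\begin{equation}\label{doubling}
\tau_{2n}\leq\tau_n+t_0.
\end{equation}
So, for large $n$ and $n/2<i\leq n$, all ring times of $i$ with $t_0<S_{i,k}\leq2t_0$ lie in $(\tau_n,\tau_n+2t_0]$. Since $\E(X(2t_0)-X(t_0))>0$, the strong law gives $\Psi_n\geq cnw_n$ for all large $n$, with a non-random $c>0$.

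Put $a_n:=\min\{w_{n+1}/\Psi_n,1/(cn)\}$, which is $\mathcal{F}_n$-measurable. For large $n$, (\ref{Psi}) becomes
$$
\Psi_{n+1}/\Psi_n=1+a_n\zeta_n-\rho_n/\Psi_n.
$$
By (\ref{doubling}), $\sum_n(\tau_{n+1}-\tau_n)/n<\infty$, so $\sum_n\rho_n/\Psi_n<\infty$. The variables $\zeta_n$ are i.i.d.\ and centered, $\zeta_n$ is independent of $\mathcal{F}_n$, and (\ref{cond2}) gives
$$
\sum_n\PP(|\zeta_n|>n)+\sum_nn^{-2}\,\E[\zeta_n^2;|\zeta_n|\leq n]+\sum_nn^{-1}\,\E[|\zeta_n|;|\zeta_n|>n]<\infty.
$$
Truncating $\zeta_n$ at level $n$ and applying the $L^2$ martingale convergence theorem, we see that $\sum a_n\zeta_n$ and $\sum a_n^2\zeta_n^2$ converge a.s. Consequently $\Psi_n$ has a positive limit.

On the other hand,
$$
\Psi_n\leq e^{-(\lambda-\theta)\tau_n}\sum_{i\leq n}e^{-\theta\tau_i}Z_i(\theta).
$$
On $\{W=0\}$ the strong law gives $\sum_{\tau_i\leq t}Z_i(\theta)=o(e^{\lambda t})$. Integration by parts then shows that $\sum_{\tau_i\leq t}e^{-\theta\tau_i}Z_i(\theta)=o(e^{(\lambda-\theta)t})$, so $\Psi_n\to0$. Hence $\PP(W=0)=0$. $\square$

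Define $\gamma_{i,n}:=\lambda(\tau_n-\tau_i)-\log(n/i)$ and $\varepsilon_j:=\sup_{i,n\geq j}|\gamma_{i,n}|$. By Lemmas~\ref{L:renewal} and \ref{L:positive}, almost surely $\varepsilon_1<\infty$ and $\varepsilon_j\to0$. This is where $W$ cancels. For all $i,n,k\geq1$,
\begin{equation}\label{key}
\deg_n(i)\geq k\iff\tau_i+S_{i,k}\leq\tau_n\iff i\leq e^{\gamma_{i,n}}\,nq_kL_{i,k}.
\end{equation}
For fixed $k$, the number of $i$ with $i\leq e^{\pm\varepsilon}nq_kL_{i,k}$ is a sum of independent indicators with mean $e^{\pm\varepsilon}nq_k+O(1)$. Thus the proportion of vertices of degree at least $k$ tends to $q_k$ in probability, as stated in Section~\ref{s:results}.

\begin{lemm}\label{L:kakutani}
Condition \emph{(\ref{criterion})} holds if and only if $L_k\to0$ in probability.
\end{lemm}

{\sc Proof.} Write $u_j:=\lambda/f(j,F)$ and
$$
L_k=\frac{q_k(F)}{q_k}\,\Pi_k,\qquad\Pi_k:=\prod_{j<k}(1+u_j)e^{-u_j\xi_j}.
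$$
Given $F$, the factors of $\Pi_k$ are independent and positive, with mean $1$. The conditional mean of the square root of the $j$-th factor equals
\begin{equation}\label{hellinger}
\big(1-u_j^2/(2+u_j)^2\big)^{1/2}.
\end{equation}
By Kakutani's theorem \cite{Kak}, such a product has an a.s.\ positive finite limit if the product of the numbers (\ref{hellinger}) is positive, and tends a.s.\ to $0$ otherwise. The first case occurs exactly when $\sum u_j^2<\infty$. It remains to note that the variables $q_k(F)/q_k$ have mean $1$ and are therefore tight. $\square$

The next lemma replaces the vertices of large degree by independently selected ones. Let
$$
H_n(k):=\{i:\deg_n(i)\geq k\},\qquad H_n^0(k):=\{i:i\leq nq_kL_{i,k}\}.
$$
Both sets decrease in $k$, because $q_kL_{i,k}=e^{-\lambda S_{i,k}}$ does.

\begin{lemm}\label{L:decoupling}
Assume \emph{(\ref{cond1})--(\ref{criterion})}. If $n\to\infty$ and $k$ varies so that $nq_k$ stays bounded, then
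$$
\PP\big(H_n(k)\neq H_n^0(k)\big)\to0,\qquad\sup_i\PP\big(i\in H_n^0(k)\big)\to0,\qquad\E\#H_n^0(k)=nq_k+o(1).
$$
\end{lemm}

{\sc Proof.} Let $x:=nq_k\leq C$. Then $k\to\infty$, and $L_k\to0$ in probability by Lemma~\ref{L:kakutani}. The second assertion follows from $\PP(i\in H_n^0(k))\leq\PP(L_k\geq1/C)$. The third holds because $\E\#H_n^0(k)=\E\lfloor xL_k\rfloor$ and
$$
0\leq x-\E\lfloor xL_k\rfloor\leq\E\min\{1,CL_k\}\to0.
$$

Fix $j$ and $\varepsilon\in(0,1)$. By (\ref{key}), if some $i\leq j$ belongs to either set, then $L_{i,k}\geq e^{-\varepsilon_1}/C$. The probability of this tends to $0$. On $\{\varepsilon_j\leq\varepsilon\}$, an index $i>j$ can belong to exactly one of the sets only if $e^{-\varepsilon}xL_{i,k}\leq i\leq e^{\varepsilon}xL_{i,k}$. The mean number of such $i$ is at most
$$
C(e^{\varepsilon}-e^{-\varepsilon})+\E\min\{1,3CL_k\}.
$$
Hence $\limsup\PP(H_n(k)\neq H_n^0(k))\leq\PP(\varepsilon_j>\varepsilon)+C(e^{\varepsilon}-e^{-\varepsilon})$. Let $j\to\infty$ and then $\varepsilon\to0$. $\square$

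\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:main}}.} Assume (\ref{criterion}). To prove (\ref{iid}) it suffices to consider sequences $k_a=k_a(n)$ along a subsequence on which $nq_{k_a}\to x_a\in[0,\infty]$ and each $k_a$ is constant or tends to infinity. Note that $D_n^{(a)}<k$ if and only if $\#H_n(k)<a$.

Suppose first that all $x_a$ are finite. By Lemma~\ref{L:decoupling} we may replace $H_n(k_a)$ by $H_n^0(k_a)$. These sets are nested, different indices enter them independently, and the probabilities of entering are uniformly small. By the Poisson limit theorem their sizes converge jointly to the numbers of points of a unit rate Poisson process in the intervals $[0,x_a]$. The corresponding counts in the independent sample have the same limit.

Suppose now that $x_a=\infty$ for some $a$. The probability for the independent sample tends to $0$. If $k_a$ is constant, so does the probability for the graph, since each fixed vertex eventually has degree at least $k_a$. If $k_a\to\infty$, fix $x>0$ and put $n':=\lceil x/q_{k_a}\rceil$. Eventually $n'\leq n$ and $\#H_n(k_a)\geq\#H_{n'}(k_a)$, and the latter variable is asymptotically Poisson with mean $x$. Letting $x\to\infty$ gives $\PP(D_n^{(a)}<k_a)\to0$. This proves (\ref{iid}).

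For $n=\lceil x/q_k\rceil$ and fixed $j$, the set $H_n(k)$ is non-empty and disjoint from $\{1,\ldots,j\}$ with probability tending to $1-e^{-x}$. When it is non-empty, it contains $J_k$. As $x$ is arbitrary, $J_k\to\infty$ in probability.

Conversely, suppose that (\ref{criterion}) fails. By Lemma~\ref{L:kakutani} there is $\delta>0$ with $\PP(L_k>\delta)>\delta$ for infinitely many $k$. Choose $b$ such that $\PP(jw_j\leq b)\geq1-\delta/2$ for all $j$. For $j\geq2eb/\delta$ consider the event
$$
\Omega_{j,k}:=\{L_{i,k}\leq\delta i/(eb)\mbox{ for all }i>j\},
$$
which is independent of $\mathcal{F}_j$. The probabilities $\PP(L_k>\delta i/(eb))$, $i>j$, are at most $1/2$, and their sum is at most $eb/\delta$. So $\PP(\Omega_{j,k})\geq c:=\exp(-2eb/\delta)$.

The vertex $J_k$ maximizes $w_iL_{i,k}$. On $\Omega_{j,k}\cap\{jw_j\leq b,\ \varepsilon_j\leq1\}$ we have $w_iL_{i,k}\leq\delta$ for all $i>j$. If also $L_{1,k}>\delta$, then $J_k\leq j$. Thus $\PP(J_k\leq j)\geq c\delta/2-\PP(\varepsilon_j>1)$ for infinitely many $k$. The right-hand side is positive for a large fixed $j$. $\square$

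\vskip0.2cm
\noindent\emph{Proof of Corollary~\emph{\ref{C:models}}.} (i) For each $\theta>0$ the product $\prod_{j<k}(1+\theta/f(j))^{-1}$ decays faster than any power of $k$. So $\E Z(\theta)$ is finite and continuous, and it decreases from $\infty$ to $0$. This gives (\ref{cond1}). Minkowski's inequality gives $\|Z(\theta)\|_2\leq\sum_k\prod_{j<k}(1+2\theta/f(j))^{-1/2}<\infty$, whence (\ref{cond2}). Finally, $q_k(F)=q_k$.

(ii), (iii) In case (ii), $X$ is a Poisson process of rate $F$, and $\E(Z(\theta)|F)=F/\theta$. In case (iii), $e^{-t}(X(t)+F)$ is, given $F$, a martingale with variance at most $F$, and $\E(Z(\theta)|F)=F/(\theta-1)$ for $\theta>1$. This gives the values of $\lambda$. In both cases $\E(Z(\theta)^2|F)\leq C(F^2+F)$; in case (iii) this follows from $Z(\theta)=\theta\int_0^\infty e^{-\theta t}X(t)\,dt$ and Doob's inequality. Jensen's inequality for the size-biased conditional law yields
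$$
\E\big(Z(\theta)\log(1+Z(\theta))\,\big|\,F\big)\leq CF\log(C+CF),
$$
so (\ref{cond2}) holds.

In case (ii) the indicator in (\ref{criterion}) vanishes. In case (iii) it equals $1$, and $k^{\lambda}q_k(F)\to\Gamma(F+\lambda)/\Gamma(F)$, with $k^{\lambda}q_k(F)$ bounded by a constant multiple of this limit. Hence $k^{\lambda}q_k$ has a finite limit if $\E F^{\lambda}<\infty$, and tends to infinity otherwise, by Fatou's lemma.

(iv) Given $F$, $X+m$ is a Yule process of rate $F$ started from $m$. Thus $\E Z(\theta)=m\,\E\frac{F}{\theta-F}$ for $\theta>1$, and $Z(\theta)\in L^2$ by Doob's inequality as above. The function $q_k(a)$ increases in $a$, and $q_k(a)/q_k(a')\to0$ for $a<a'$. Since $q_k\geq\PP(F>a')q_k(a')$, we get $q_k(a)/q_k\to0$ for every $a<1$. This proves (\ref{criterion}).

It also shows that the law of $F$ weighted by $q_k(F)/q_k$ concentrates at $1$. For $x>1$ the ratio $q_{\lfloor xk\rfloor}(a)/q_k(a)$ increases in $a$ and tends to $x^{-\lambda/a}$. Averaging with these weights gives $q_{\lfloor xk\rfloor}/q_k\to x^{-\lambda}$. So $q_k$ is regularly varying with index $-\lambda$, and the Fr\'echet law follows from Theorem~\ref{T:main}. $\square$

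\vskip0.2cm
From now on we assume (\ref{cond3}). By Corollary~\ref{C:models}, conditions (\ref{cond1})--(\ref{criterion}) hold. Also $q_{k+1}/q_k=1-z_k\to1$. The inequality $-\log(1-z)\geq z+z^2/2$ gives, for $k<l$,
\begin{equation}\label{compare}
\frac{V_l-V_k}{2}\leq A_l-A_k\leq\log\frac{q_k}{q_l},\qquad V_l-V_k\leq\Big(\sup_{j\geq k}z_j\Big)\log\frac{q_k}{q_l}.
\end{equation}
Let $\widetilde\PP_k$ be the probability measure with density $L_k$ with respect to $\PP$.

\begin{lemm}\label{L:walk}
Assume \emph{(\ref{cond3})}.

\emph{(a)} Under $\widetilde\PP_k$ the variable $\log L_k$ has mean $A_k$ and variance $V_k$, and is asymptotically normal.

\emph{(b)} For $0\leq k\leq l$, the ratio $L_l/L_k$ is independent of $L_k$ and $\E\sqrt{L_l/L_k}\leq e^{-(V_l-V_k)/8}$.

\emph{(c)} For $T>0$ the process $\Delta_v(s):=\log(L_{\kappa(v+s)}/L_{\kappa(v)})$, $0\leq s\leq T$, is independent of $L_{\kappa(v)}$ and converges in distribution to $B(s)-s/2$ as $v\to\infty$. The variable $Q:=\sup_{s\leq T}e^{\Delta_v(s)}$ satisfies $\E Q^2\leq C(T)$ for large $v$.
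\end{lemm}

{\sc Proof.} We have $\log L_k=\sum_{j<k}(\log(1+u_j)-u_j\xi_j)$, where $u_j=\lambda/f(j)\to0$ and $z_j=u_j/(1+u_j)$. Under $\widetilde\PP_k$ the variables $u_j\xi_j$, $j<k$, are independent exponentials with means $z_j$. Since $z_j\leq1$ and $V_k\to\infty$, Lyapunov's theorem gives (a). Part (b) follows from (\ref{hellinger}) and $u_j/(2+u_j)\geq z_j/2$.

Under $\PP$ the $j$-th summand has mean $-(1+o(1))z_j^2/2$, variance $(1+o(1))z_j^2$ and third absolute central moment $O(z_j^3)$. The invariance principle for independent summands gives the convergence in (c). Finally, $e^{\Delta_v}$ is a martingale whose factors have second moments $(1+u_j)^2/(1+2u_j)\leq e^{u_j^2}$, and Doob's inequality bounds $\E Q^2$. $\square$

\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:gumbel}}.} Fix $x>0$ and let $k:=\min\{l:nq_l\leq x\}$. Then $nq_k\to x$, and the vertices whose first coordinate is at most $x$ are exactly those of $H_n(k)$. Put $b:=\exp(A_{d_n}+y\sqrt{V_{d_n}})$, $y\in\mathbb{R}$. As in Lemma~\ref{L:decoupling}, the mean number of elements $i\leq b$ of $H_n^0(k)$ equals
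$$
\E\lfloor\min\{nq_kL_k,b\}\rfloor=nq_k\,\widetilde\E_k\min\Big\{1,\frac{b}{nq_kL_k}\Big\}+o(1).
$$
By (\ref{compare}), $A_k-A_{d_n}$ and $V_k-V_{d_n}$ are bounded. By Lemma~\ref{L:walk}(a) the displayed mean tends to $x\Phi(y)$, where $\Phi$ is the standard normal distribution function. The total mean tends to $x$.

Apply Lemma~\ref{L:decoupling} to finitely many values of $x$ at once. The Poisson limit theorem shows that the counts in finitely many disjoint rectangles converge to independent Poisson variables with the required means. This is the asserted convergence. The limit process a.s.\ has a single point with the smallest first coordinate, and that coordinate is standard exponential. This gives the remaining statements. $\square$

\vskip0.2cm
For the last two theorems put $Y_i(k):=\log(L_{i,k}/i)$. Then (\ref{key}) takes the form
\begin{equation}\label{keylog}
\deg_n(i)\geq k\iff Y_i(k)\geq-\log(nq_k)-\gamma_{i,n}.
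\end{equation}

\noindent\emph{Proof of Theorem~\emph{\ref{T:BR}}.} Fix $T>0$ and consider the independent paths $Y_i^v(s):=Y_i(\kappa(v+s))$, $-1\leq s\leq T+1$. We have
$$
\sum_i\PP\big(Y_i^v(-1)\geq y\big)=\E\lfloor e^{-y}L_{\kappa(v-1)}\rfloor\to e^{-y},
$$
and the summands tend to $0$ uniformly. So the starting points converge to a Poisson process with intensity $e^{-y}dy$. By Lemma~\ref{L:walk}(c), the increments are i.i.d., independent of the starting points, and converge to Brownian motions with drift $-1/2$. Thus, for each $K_1$, the finitely many paths starting above $-K_1$ converge jointly in distribution. Their labels tend to infinity in probability, since $Y_i^v(-1)\to-\infty$ for each fixed $i$.

Let $Q$ be as in Lemma~\ref{L:walk}(c), for an interval of length $T+2$. A path that starts below $-K_1$ and reaches $-K$ has $Q>e^{K_1-K}$ and $i\leq e^KL_{i,\kappa(v-1)}Q$. The mean number of such paths is at most
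\begin{equation}\label{lowpaths}
e^K\,\E\big[Q;Q>e^{K_1-K}\big]\leq Ce^{2K-K_1}.
\end{equation}
The same bound holds for the limiting Poisson system. Since $\E e^{B(1)-1/2}=1$, the positions of that system at time $0$ again form a Poisson process with intensity $e^{-y}dy$. On $[0,T]$ it is therefore the system that defines $\beta$.

We now pass from the paths to the degrees. For $s\in[0,T]$ put $n:=n(v+s)$ and $h_i^v(s):=-\log(nq_{\deg_n(i)})$, so that $h_n=\max_ih_i^v(s)$. Fix $K$. For $|y|\leq K$ let $k(s,y):=\min\{k:nq_k\leq e^{-y}\}$. Since $nq_{\kappa(v+s)}\to1$ and $z_j\to0$, (\ref{compare}) shows that, uniformly in $s$ and $y$,
$$
-\log(nq_{k(s,y)})\to y,\qquad V_{k(s,y)}-(v+s)\to0.
$$
The inequality $h_i^v(s)\geq y$ means that $\deg_n(i)\geq k(s,y)$. By (\ref{keylog}) it is equivalent to
\begin{equation}\label{transfer}
Y_i^v(s+o(1))\geq y+o(1)-\gamma_{i,n},
\end{equation}
where the terms $o(1)$ are non-random and uniform.

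If the path $Y_i^v$ stays below $-K-\varepsilon_1-1$, then $h_i^v<-K$ on $[0,T]$ for large $v$. As $\varepsilon_1$ is finite, (\ref{lowpaths}) shows that all other paths start above $-K_1$, except on an event whose probability is small for large $K_1$. For the paths starting above $-K_1$ we have $\sup_s|\gamma_{i,n}|\to0$ in probability, because their labels tend to infinity. Their limits are continuous.

Write $[\,\cdot\,]_K$ for the projection onto $[-K,K]$. It now follows from (\ref{transfer}) that
$$
\sup_i\sup_{0\leq s\leq T}\big|[h_i^v(s)]_K-[Y_i^v(s)]_K\big|\to0\quad\mbox{in probability}.
$$
The process $\beta$ is bounded on $[0,T]$, so letting $K\to\infty$ proves the functional convergence.

At each fixed time the maximum defining $\beta$ is a.s.\ attained by one index only. Hence the left-hand side of (\ref{concurrence}) tends to the probability that the same index is maximal at times $0$ and $s$. Consider a path that starts at $y$ and is driven by $B$. Given $B$, the mean number of Poisson paths that exceed it at time $0$ or at time $s$ is $e^{-y}\Theta$, where $\Theta:=\E(\max\{1,e^{B'(s)-B(s)}\}|B)$. By the Mecke formula the required probability is $\E\int e^{-y}\exp(-e^{-y}\Theta)\,dy=\E(1/\Theta)$. $\square$

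\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:as}}.} Put $\eta_k:=\max_iY_i(k)$. We first prove that almost surely
\begin{equation}\label{eta}
\limsup_{k\to\infty}\frac{\eta_k}{\log V_k}=1,\qquad\liminf_{k\to\infty}\frac{\eta_k}{\log\log V_k}=-1.
\end{equation}

Let $k_j:=\kappa(j)$. Apply Lemma~\ref{L:walk}(c) with $T=1$. For large $j$ it gives $\E Q\leq C$ and $\PP(\inf_{s\leq1}\Delta_j(s)\geq-1)\geq c$. Therefore
$$
\PP\Big(\max_{k_j\leq k\leq k_{j+1}}\eta_k\geq y\Big)\leq Ce^{-y},
$$
$$
\PP\Big(\min_{k_j\leq k\leq k_{j+1}}\eta_k<-y-1\Big)\leq\prod_i\big(1-c\,\PP(i\leq e^yL_{k_j})\big)\leq e^{-c(e^y-1)}.
$$
Take $y=(1+\delta)\log j$ in the first bound and $y=(1+\delta)\log\log j$ in the second. By the Borel--Cantelli lemma, the upper limit in (\ref{eta}) is at most $1$ and the lower limit is at least $-1$.

Next let $N_l$ be the number of pairs $(i,j)$ with $j\leq l$ and $Y_i(k_j)\geq\log j$. By Lemma~\ref{L:walk}(b),
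$$
\E N_l=\sum_{j\leq l}\E\lfloor L_{k_j}/j\rfloor\geq\sum_{j\leq l}\Big(\frac1j-\E\sqrt{L_{k_j}}\Big)\geq\log l-C.
$$
The contributions of different $i$ are independent, so the same lemma gives
$$
{\sf Var}\,N_l\leq2\sum_{j\leq j'\leq l}\frac1j\,\E\min\{L_{k_j},L_{k_{j'}}\}\leq2\sum_{j\leq j'\leq l}\frac1j\,e^{-(j'-j-1)/8}\leq C(1+\log l).
$$
By Chebyshev's inequality and monotonicity, $N_l\to\infty$ a.s. Each $j$ contributes finitely many pairs. Hence $\eta_{k_j}\geq\log j$ infinitely often, and the upper limit equals $1$.

For the lower limit take, for large $j$,
$$
k:=\kappa(j^4),\qquad b_j:=j^{11/4},\qquad e^{y}:=\tfrac12\log j,\qquad\Lambda_j:=\{i:|\log i-A_k|\leq b_j\}.
$$
By (\ref{compare}) the sets $\Lambda_j$ are eventually disjoint. By Lemma~\ref{L:walk}(a) and Chebyshev's inequality, the mean number of $i\notin\Lambda_j$ with $Y_i(k)\geq-y$ is at most
$$
e^y\,\widetilde\PP_k(\log L_k-A_k>b_j-y)+e^y\,\widetilde\E_k\min\{1,e^{A_k-b_j}/L_k\}=O(j^{-3/2}\log j).
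$$
So there are a.s.\ no such $i$ for large $j$. The probabilities $\PP(Y_i(k)\geq-y)$ have sum at most $e^y$, and by Lemma~\ref{L:walk}(b) each is eventually at most $1/2$. Thus the event $\{Y_i(k)<-y\mbox{ for all }i\in\Lambda_j\}$ has probability at least $\exp(-2e^y)=1/j$. These events are independent for large $j$, so infinitely many of them occur. Since $y\sim\log\log V_k$, this completes the proof of (\ref{eta}).

It remains to pass to $h_n$. By (\ref{keylog}),
$$
D_n\geq k\ \Rightarrow\ \eta_k\geq-\log(nq_k)-\varepsilon_1,\qquad D_n<k\ \Rightarrow\ \eta_k\leq-\log(nq_k)+\varepsilon_1.
$$
Hence $\eta_{D_n+1}-O(1)\leq h_n\leq\eta_{D_n}+O(1)$. If $n$ is the first index with $D_n\geq k$, the same implications give $h_{n-1}-O(1)\leq\eta_k\leq h_n+O(1)$, and both $D_{n-1}$ and $D_n$ differ from $k$ by at most $m$. Therefore (\ref{eta}) implies the theorem with $V_{D_n}$ in place of $V_{d_n}$. Finally, (\ref{compare}) gives $|V_{D_n}-V_{d_n}|\leq|h_n|+o(1)=O(\log V_{D_n})$, so $V_{D_n}\sim V_{d_n}$. $\square$

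\vskip0.2cm
\noindent\emph{Proof of Corollary~\emph{\ref{C:power}}.} Condition (\ref{cond3}) holds, and $-\log q_k\sim\lambda k^{1-\alpha}/(1-\alpha)$. This gives the asymptotics of $d_n$. By Theorem~\ref{T:as}, $h_n=O(\log d_n)$ a.s., whence $D_n\sim d_n$. Since $nq_{d_n}\to1$ and $\log(q_k/q_{k+1})\sim\lambda k^{-\alpha}$, almost surely
$$
h_n=\log\frac{q_{d_n}}{q_{D_n}}+o(1)=(\lambda+o(1))\,d_n^{-\alpha}(D_n-d_n)+o(1).
$$
The assertions follow from Theorems~\ref{T:gumbel}--\ref{T:as}. $\square$

\end{document}
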